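\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\KMS}{\mathfrak{K}^{(\omega)}}
\newcommand{\pt}[1]{\medskip\noindent\underline{#1}}

\begin{document}

\title{Large Deviations of Microscopic Currents for Interacting Fermions in Disordered Media at Arbitrary Temperature}
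\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ohm's law is observed in wires that are only a few dozen atoms long. For free lattice fermions with disorder, Aza, Bru, de Siqueira Pedra and Ratsimanetrimanana proved accordingly that quantum uncertainty of the current density is exponentially small in the volume. We treat finite-range interactions of any strength, in any dimension, at any positive temperature and in any KMS state. The generating function of the current exists near the origin, is deterministic and does not depend on the KMS state. Quantum uncertainty is exponentially suppressed if and only if all KMS states carry the same macroscopic current. In dimension one the generating function exists and is differentiable everywhere, and the full large deviation principle holds. In every higher dimension we construct a model, with a unique KMS state, for which this principle fails. The restriction to a neighborhood of the origin thus cannot be removed in general. The main tool is a Bogoliubov-type inequality, valid at all temperatures, which follows from real-time locality and a self-improving use of the maximum principle.
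\end{abstract}

\tableofcontents

\section{Introduction}

Measurements on doped silicon nanowires \cite{Weber} show that classical conductivity theory remains accurate at very small length scales and low temperatures. A mathematical counterpart is the main theorem of Aza, Bru, de Siqueira Pedra and Ratsimanetrimanana \cite[Theorem 3.1]{ABPR}. For \emph{non-interacting} lattice fermions with ergodic disorder, it states that the limiting logarithmic moment generating function of the linear response current exists almost surely, is deterministic and is continuously differentiable. A large deviation principle (LDP) follows, and with it the exponential suppression of quantum uncertainty of currents. The rate function was later related to quantum fluctuations in \cite{BPR}, again for free fermions.

The interacting case was left open in \cite{ABPR}. Expectation values of currents of interacting fermions are studied in \cite{OhmV,OhmVI}, and a constructive approach to generating functions at weak coupling is developed in \cite{ABPM}. Even for strictly local observables and without disorder, the large deviation results we know for non-commuting interactions are restricted. They require high temperature \cite{NR,LRB}, another perturbative regime \cite{DMNS}, dimension one \cite{LRB,Ogata}, or a decoupling property of the state \cite{OR}. It is pointed out in \cite{DMN} that exponential concentration is already a non-trivial question in the one-phase region.

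The obstacle is the control of boundary terms. The Bogoliubov-type inequality used in \cite{LRB,ABPR} involves the imaginary-time evolution of a local observable, which can blow up in dimension $d\geq2$ \cite{Bouch}. Pettinari \cite{Pettinari} and Wesle \cite{Wesle} recently showed that boundary terms can indeed change the probability of an event by a factor exponential in the volume: KMS states need not be weakly Gibbsian.

We prove that this cannot happen for slowly varying functions of the current. This yields the following results for arbitrary finite-range interactions and all positive temperatures.
\begin{itemize}
\item The generating function $\J(s)$ exists for $|s|<s_0$, with $s_0>0$, and is the same in all KMS states. Its one-sided derivatives at $0$ are the extreme macroscopic currents of KMS states (Theorem \ref{thm:main}). Large deviation upper and lower bounds follow (Theorem \ref{thm:ld}), as does a necessary and sufficient condition for exponential suppression (Corollary \ref{cor:exp}).
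\item For $d=1$, one has $s_0=\infty$ and $\J$ is continuously differentiable, so that \cite[Theorem 3.1]{ABPR} extends in full. In any dimension, $s_0\to\infty$ as the interaction tends to zero.
\item For $d\geq2$, the full extension is false. There is a model with a unique KMS state for which the generating function does not exist at some $s$, and no LDP holds (Theorem \ref{thm:counter}).
\end{itemize}

The central estimate is Proposition \ref{prop:key}. We never evolve an observable over a long imaginary time. Instead, we bound its KMS correlation function by the maximum principle on a long rectangle. On the two far sides of the rectangle we use the very bound to be proven. Their harmonic measure is exponentially small in the length of the rectangle, whereas the loss of locality under the real-time dynamics is only polynomial, and so the bound closes. The locality estimate needed for this has tails that are exponentially small in the \emph{volume} of the support. Estimates of this kind are due to McDonough, Yin, Lucas and Zhang \cite{MYLZ}. We prove the version we need by means of high-order product formulas \cite{Suzuki}, whose errors are known to be local \cite{CS}. The counterexample, like those of \cite{Pettinari,Wesle}, uses Bouch's observation \cite{Bouch} that a signal can cross a hierarchical tree in bounded time at a cost that is only exponential in its volume.

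The paper is organized as follows:
\begin{itemize}
\item Section \ref{sec:setup} defines the model and the current observables.
\item Section \ref{sec:main} states the results.
\item Section \ref{sec:proofs} contains the proofs. The positive results are proven in Sections \ref{sec:prelim}--\ref{sec:diff} and the counterexample is built in Section \ref{sec:counter}.
\item Appendix \ref{app} states the standard facts that we use on KMS states and product formulas.
\end{itemize}

\begin{notation}\mbox{}\newline
The $C^*$-norm is $\|\cdot\|$ and $\gamma_z^K(B)\doteq\e^{zK}B\e^{-zK}$. Distances in $\Z^d$ are $\ell^1$-distances and $e_1,\dots,e_d$ is the canonical basis. A box is a product of finite intervals, $\Lambda_L\doteq\{-L,\dots,L\}^d$, and $\partial Z$ is the set of sites of $Z$ having a neighbor outside $Z$. The constants $C,c>0$ may change from line to line. They never depend on the realization of the disorder, on the state, or on the lattice regions involved.
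\end{notation}

\section{Setup of the Problem}\label{sec:setup}

\subsection{Random Tight-Binding Model}

\pt{(i):} As in \cite{ABPR}, let $\Omega\doteq[-1,1]^{\Z^d}\times\mathbb D^{\mathfrak b}$, where $\mathbb D\subset\mathbb C$ is the closed unit disc and $\mathfrak b$ is the set of edges of $\Z^d$. This compact metrizable space carries the translations $\chi_x$, $x\in\Z^d$. We fix a translation invariant ergodic probability measure $\mathfrak a_\Omega$, with expectation $\E$. Let $\tilde\Omega$ be the set of all $\omega$ such that
\begin{equation}\label{generic}
\lim_{L\to\infty}\frac1{|\Lambda_L|}\sum_{x\in\Lambda_L}f(\chi_x\omega)=\E[f]\qquad\text{for all }f\in C(\Omega).
\end{equation}
It has full measure, by the multiparameter ergodic theorem and the separability of $C(\Omega)$.

\pt{(ii):} For $\omega=(\omega_1,\omega_2)\in\Omega$ and $\lambda,\vartheta\geq0$, the one-particle Hamiltonian has the matrix elements
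\[
h_{x,x}\doteq2d+\lambda\omega_1(x),\qquad h_{x,x+e_k}=\overline{h_{x+e_k,x}}\doteq-1-\vartheta\omega_2(\{x,x+e_k\}),
\]
and all others vanish. Here and below, the dependence on $\omega$ is usually left implicit.

\subsection{Algebraic Setting}

\pt{(i):} Let $\mathrm S$ be a finite set of spin values and $\mathsf m\in\mathbb N$. The algebra $\U$ is the tensor product of the CAR $C^*$-algebra with generators $a_{x,\varsigma}$, $(x,\varsigma)\in\Z^d\times\mathrm S$, and of $\bigotimes_{x\in\Z^d}M_{\mathsf m}(\mathbb C)$. The second factor describes localized moments, as in the Kondo lattice. The setting of \cite{ABPR} is $|\mathrm S|=\mathsf m=1$.

For finite $X\subset\Z^d$, the local algebra $\U_X$ is a full matrix algebra. Its \emph{even} elements are those invariant under $a_{x,\varsigma}\mapsto-a_{x,\varsigma}$. If $X\cap Y=\emptyset$, they commute with $\U_Y$, and the tracial state factorizes on $\U_X\U_Y$. The trace-preserving conditional expectation $\Pi_X$ onto $\U_X$ is a contraction, preserves evenness and maps any $\U_Y$ into $\U_{X\cap Y}$. See \cite{AM}.

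\pt{(ii):} Fix a range $R\in\mathbb N$. An \emph{interaction} is a continuous map $\omega\mapsto\Psi_0^{(\omega)}$ from $\Omega$ to the even self-adjoint elements of $\U_{\Lambda_R}$. Let $\Psi_x^{(\omega)}$ be the translate by $x$ of $\Psi_0^{(\chi_x\omega)}$, and $\|\Psi\|\doteq\sup_\omega\|\Psi_0^{(\omega)}\|$. Constant maps give all translation invariant finite-range interactions, for instance that of the Hubbard model. Put
\[
n_x\doteq\sum_\varsigma a_{x,\varsigma}^*a_{x,\varsigma},\qquad S_{x,k}\doteq h_{x+e_k,x}\sum_\varsigma a_{x+e_k,\varsigma}^*a_{x,\varsigma},\qquad H_x\doteq h_{x,x}n_x+2\sum_{k=1}^d\Re S_{x,k}+\Psi_x,
\]
where $\Re A\doteq(A+A^*)/2$ and $\Im A\doteq(A-A^*)/2i$. The formal Hamiltonian $\sum_xH_x$ generates the dynamics $\tau=\tau^{(\omega)}$. In the proofs we also use the \emph{diluted dynamics}, generated by $\sum_x\theta_xH_x$ with arbitrary $\theta_x\in[0,1]$.

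\pt{(iii):} Fix $\beta\in(0,\infty)$. The set of $(\tau^{(\omega)},\beta)$-KMS states is denoted by $\KMS$. It is non-empty and weak$^*$ compact, and it may have more than one element.

\subsection{Current Densities}

The paramagnetic currents are $I_{x,k}\doteq-2\Im S_{x,k}$ and $I_{\Lambda,k}\doteq\sum_{x:\,x,x+e_k\in\Lambda}I_{x,k}$. Fix a unit vector $\vec w\in\R^d$ and a continuous, compactly supported electric field $\mathcal E:\R\to\R^d$. The linear response current density in a finite region $\Lambda$ is $\mathbb I_\Lambda\doteq K_\Lambda/|\Lambda|$, where
\begin{equation}\label{current}
K_\Lambda\doteq\sum_{j,k=1}^dw_k\int_{-\infty}^0\mathcal E_j(\alpha)\Big(\int_0^{-\alpha}i[\tau_{-t}(I_{\Lambda,j}),I_{\Lambda,k}]\,\mathrm dt+2\delta_{j,k}\sum_{x\in\Lambda}\Re S_{x,k}\Big)\mathrm d\alpha .
\end{equation}
This is the observable of \cite[Section 2.3]{ABPR}, now with the interacting dynamics. See \cite{OhmV} for its derivation. The two terms are its paramagnetic and diamagnetic parts. The distribution of $\mathbb I_{\Lambda_L}$ in a state $\varrho$ is the probability measure $\mathfrak m_{\varrho,L}$ on $\R$ with $\int f\,\mathrm d\mathfrak m_{\varrho,L}=\varrho(f(\mathbb I_{\Lambda_L}))$ for all continuous $f$.

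\section{Main Results}\label{sec:main}

In the next three statements, $d,\beta,\lambda,\vartheta,\Psi,\mathcal E,\vec w$ are arbitrary. The set $\tilde\Omega$ depends only on $\mathfrak a_\Omega$.

\begin{theorem}[Generating functions for currents of interacting fermions]\label{thm:main}\mbox{}\newline
There are $s_0\in(0,\infty]$ and a convex function $\J:(-s_0,s_0)\to\R$ such that, for all $\omega\in\tilde\Omega$ and $|s|<s_0$,
\begin{equation}\label{limit}
\lim_{L\to\infty}\ \sup_{\varrho\in\KMS}\Big|\frac1{|\Lambda_L|}\ln\varrho\big(\e^{s|\Lambda_L|\mathbb I_{\Lambda_L}}\big)-\J(s)\Big|=0 .
\end{equation}
They have the following properties.
\begin{itemize}
\item[(i)] The limits
\[
x_-\doteq\lim_{L\to\infty}\E\Big[\min_{\varrho\in\KMS}\varrho(\mathbb I_{\Lambda_L})\Big],\qquad x_+\doteq\lim_{L\to\infty}\E\Big[\max_{\varrho\in\KMS}\varrho(\mathbb I_{\Lambda_L})\Big]
\]
exist and are the left and right derivatives of $\J$ at $0$.
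\item[(ii)] If $d=1$, then $s_0=\infty$ and $\J$ is continuously differentiable.
\item[(iii)] If $\Psi=0$, then $s_0=\infty$. If $\|\Psi\|\to0$, with $R$ and the other parameters fixed, then $s_0\to\infty$.
\item[(iv)] For $\beta\geq2$, $s_0\geq c(\beta\ln\beta)^{-2d(d+2)}$ with $c$ independent of $\beta$.
\end{itemize}
\end{theorem}

\begin{proof}
The number $s_0$ is given by Definition \ref{def:good} and estimated in Lemma \ref{lem:good}. The remaining assertions are Corollary \ref{cor:exist} and Propositions \ref{prop:slopes} and \ref{prop:C1}.
\end{proof}

Let $\partial\J(s)$ be the closed interval between the one-sided derivatives of $\J$ at $s$. Define
\[
\I(x)\doteq\sup_{|s|<s_0}\{sx-\J(s)\},\qquad\mathcal X\doteq\bigcup_{|s|<s_0}\partial\J(s).
\]
The function $\I\geq0$ is convex, has compact level sets and vanishes exactly on $[x_-,x_+]$. The set $\mathcal X$ is an interval containing $[x_-,x_+]$. Unlike the lower bound of the G\"artner--Ellis theorem, the one below needs no differentiability. It therefore also covers phase coexistence.

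\begin{theorem}[Large deviations of currents]\label{thm:ld}\mbox{}\newline
Let $\omega\in\tilde\Omega$ and $\varrho\in\KMS$. For all closed $\mathcal F\subset\R$ and open $\mathcal O\subset\R$,
\[
\limsup_{L\to\infty}\frac{\ln\mathfrak m_{\varrho,L}(\mathcal F)}{|\Lambda_L|}\leq-\inf_{\mathcal F}\I,\qquad
\liminf_{L\to\infty}\frac{\ln\mathfrak m_{\varrho,L}(\mathcal O)}{|\Lambda_L|}\geq-\inf_{\mathcal O\cap\mathcal X}\I .
\]
If $s_0=\infty$, in particular if $d=1$, then $\mathcal O\cap\mathcal X$ can be replaced by $\mathcal O$. That is, the full LDP holds with speed $|\Lambda_L|$ and good rate function $\I$.
\end{theorem}

\begin{proof}
By (\ref{limit}) and the exponential Chebyshev inequality, the upper bound holds for $[x,\infty)$ with $x\geq x_+$ and for $(-\infty,x]$ with $x\leq x_-$. This implies it for all closed sets. The lower bound is Proposition \ref{prop:lower}. If $s_0=\infty$, then $\I$ is infinite outside the closure of $\mathcal X$. Moreover, $\I$ is convex and lower semi-continuous, so its value at an endpoint of $\mathcal X$ is its limit from within $\mathcal X$. Hence the infima over $\mathcal O$ and $\mathcal O\cap\mathcal X$ agree.
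\end{proof}

\begin{corollary}[Criterion for exponential suppression of quantum uncertainty]\label{cor:exp}\mbox{}\newline
Let $\omega\in\tilde\Omega$, $\varrho\in\KMS$ and $x\in\R$. Then
\[
\limsup_{L\to\infty}\frac1{|\Lambda_L|}\ln\mathfrak m_{\varrho,L}\big(\R\setminus(x-\delta,x+\delta)\big)<0\qquad\text{for all }\delta>0
\]
if and only if $x_-=x_+=x$. The equality $x_-=x_+$ holds whenever the KMS state is almost surely unique.
\end{corollary}

\begin{proof}
If $x_-=x_+=x$, use the upper bound of Theorem \ref{thm:ld}. Otherwise, use its lower bound near a point of $[x_-,x_+]\setminus\{x\}$. The last assertion follows from the definition of $x_\pm$.
\end{proof}

\begin{remark}[Other observables]\mbox{}\newline
Apart from Theorem \ref{thm:main} (iii), the proofs use only that $K_\Lambda$ is translation covariant, is continuous in $\omega$ and satisfies (\ref{qbounds}) below, with every $\kappa_0$ if $d=1$. These properties are evident for the sum over $\Lambda$ of the translates of an even, self-adjoint, local element. So the results also hold for particle, energy and magnetization densities, and for finite-range quantum spin systems. In particular, exponential concentration holds throughout the one-phase region.
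\end{remark}

One would like to have $s_0=\infty$ in all cases, at least when the KMS state is unique. This is false.

\begin{theorem}[Failure of the large deviation principle]\label{thm:counter}\mbox{}\newline
Let $d\geq2$, $|\mathrm S|=1$ and $\mathsf m=24$. There are an ergodic measure $\mathfrak a_\Omega$, an interaction $\Psi$ commuting with all $n_x$, and parameters $\beta,\lambda,\vartheta,\mathcal E,\vec w$ such that, almost surely, $\KMS$ has a single element $\varrho$ and
\[
\liminf_{L\to\infty}\frac1{|\Lambda_L|}\ln\varrho\big(\e^{|\Lambda_L|\mathbb I_{\Lambda_L}}\big)<\limsup_{L\to\infty}\frac1{|\Lambda_L|}\ln\varrho\big(\e^{|\Lambda_L|\mathbb I_{\Lambda_L}}\big).
\]
In particular, $(\mathfrak m_{\varrho,L})_L$ satisfies no LDP with speed $|\Lambda_L|$, whatever the rate function.
\end{theorem}

The proof is in Section \ref{sec:counter}. Since $\Psi$ commutes with the particle numbers, it carries no charge, and (\ref{current}) is the physical current of this model.

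The example uses a random interaction, localized moments and correlated disorder. It does not decide whether $\J$ exists on all of $\R$ for a particular model, such as the Hubbard model with independent disorder in $d\geq2$. For $d\geq2$ we also make no claim on the differentiability of $\J$ at $s\neq0$, which is known for free fermions \cite{ABPR}.

\section{Technical Proofs}\label{sec:proofs}

\subsection{Preliminary Estimates}\label{sec:prelim}

In Sections \ref{sec:prelim}--\ref{sec:loc}, the letter $X$ denotes finite \emph{connected} subsets of $\Z^d$. For $\kappa>0$, $x\in\Z^d$ and $B\in\U$, let
\[
\|B\|_{\kappa,x}\doteq\inf\Big\{\sum_{X\ni x}\e^{\kappa|X|}\|B_X\|:\ B=\sum_{X\ni x}B_X,\ B_X\in\U_X\Big\}\in[\|B\|,\infty].
\]
This norm is countably subadditive. There are finitely many $X\ni x$ of each size and each $\U_X$ is finite-dimensional, so a diagonal argument shows that its balls are closed in $\U$. Bounds in this norm therefore pass to limits and integrals.

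For even $K\in\U$, let $[K]_\kappa$ be the infimum of $\sup_y\sum_{X\ni y}\e^{\kappa|X|}\|k_X\|$ over all absolutely convergent decompositions $K=\sum_Xk_X$ with even $k_X\in\U_X$. A connected set containing $x$ and $y$ has more than $|x-y|$ sites. Hence, for any finite sum of even elements $q_x$,
\begin{equation}\label{sum}
\Big[\sum_xq_x\Big]_\kappa\leq\Big(\sum_{y\in\Z^d}\e^{-\kappa|y|}\Big)\sup_x\|q_x\|_{2\kappa,x}.
\end{equation}
The next lemma collects commutator expansions of a standard type. Part (ii) adapts an argument of Araki \cite{Araki69}. All sums over $x$ in it are finite and have even terms.

\begin{lemma}[Evolution in complex time]\label{lem:complex}\mbox{}\newline
\emph{(i)} Let $V'(u)=V(u)K(u)$ and $V(0)=1$, with $K(u)$ even, piecewise continuous and $[K(u)]_{2\kappa}\leq M$. If $0\leq t\leq\kappa/4M$, then
\[
\|V(t)BV(t)^{-1}-B\|_{\kappa,x}\leq4Mt\kappa^{-1}\|B\|_{2\kappa,x}.
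\]
\emph{(ii)} Let $d=1$ and $K=\sum_xq_x$ with $\|q_x\|_{\nu,x}\leq M_\nu$ for all $\nu>0$. For all $\kappa,T>0$ there are $\kappa',D$, depending only on $\kappa,T,(M_\nu)$, such that $\|\gamma_z^K(B)\|_{\kappa,x}\leq D\|B\|_{\kappa',x}$ for complex $|z|\leq T$.\newline
\emph{(iii)} Let $Q\in\U$ be a constant plus $\sum c_{y\varsigma,y'\varsigma'}a_{y,\varsigma}^*a_{y',\varsigma'}$, with $|c_{y\varsigma,y'\varsigma'}|\leq M_\nu\e^{-\nu|y-y'|}$ for all $\nu>0$. For all $\kappa,T>0$ there are $\kappa',D,\epsilon_0>0$, depending only on $\kappa,T,(M_\nu),d,\mathrm S$, with the following property. If $P=\sum_xp_x$ with $\|p_x\|_{\kappa',x}\leq\epsilon\leq\epsilon_0$, then for complex $|z|\leq T$,
\[
\|\gamma_z^Q(B)\|_{\kappa,x}\leq\|B\|_{\kappa',x},\qquad\|\gamma_z^{Q+P}(B)-\gamma_z^Q(B)\|_{\kappa,x}\leq D\epsilon\|B\|_{\kappa',x}.
\]
\end{lemma}

\begin{proof}
It suffices to take $B\in\U_X$ with $x\in X$.

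(i) Only terms of $K(u)$ that meet $X$ contribute to $[K(u),B]$. So, for $\nu\leq2\kappa$, we have $\|[K(u),B]\|_{\nu,x}\leq2M|X|\e^{\nu|X|}\|B\|$. Since $|X|\leq\e^{\delta|X|}/\e\delta$, it follows that
\[
\|[K(u),B']\|_{\nu,x}\leq\frac{2M}{\e\delta}\|B'\|_{\nu+\delta,x},\qquad B'\in\U,\ \delta>0 .
\]
Apply this $n$ times with $\delta=\kappa/n$ and use $(n/\e)^n\leq n!$. The $n$th term of the Dyson series of $V(t)BV(t)^{-1}$ then has $\|\cdot\|_{\kappa,x}$-norm at most $(2Mt/\kappa)^n\|B\|_{2\kappa,x}$. Sum over $n\geq1$.

(ii) Write $q_x=\Pi_{\{x\}}q_x+\sum_{n\geq1}(\Pi_{x+\Lambda_n}-\Pi_{x+\Lambda_{n-1}})q_x$. The $n$th term has norm at most $2M_\nu\e^{-\nu n}$ for every $\nu$. This gives one decomposition $K=\sum k_X$ into intervals for which $N_\nu\doteq\sup_y\sum_{X\ni y}\e^{\nu|X|}\|k_X\|$ is controlled for all $\nu\geq0$.

Expand $\gamma_z^K(B)$ into commutators $[k_{X_n},\dots[k_{X_1},B]\dots]$, where $X_i$ meets the interval $Y_i\doteq X\cup X_1\cup\dots\cup X_{i-1}$. Call step $i$ outer if $X_i\not\subset Y_i$. Then $X_i$ contains an endpoint of $Y_i$. Fix the sets of the $m$ outer steps, and let $\ell$ be $|X|$ plus the sum of their sizes. The sum over any other step gives a factor at most $2N_0\ell$. Summing over the number and the positions of these steps gives at most
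\[
\sum_{n\geq m}\frac{T^n}{n!}\binom nm(2N_0\ell)^{n-m}=\frac{T^m}{m!}\e^{2TN_0\ell}.
\]
The support has at most $\ell$ sites. Take $\kappa'\geq\kappa+2TN_0$. The sum over each outer step then gives a factor at most $4N_{\kappa'}$, so that $\|\gamma_z^K(B)\|_{\kappa,x}\leq\e^{4TN_{\kappa'}}\e^{\kappa'|X|}\|B\|$.

(iii) Expand $B$ in ordered products of the Majorana operators $a+a^*$ and $i(a-a^*)$. There are $4^{|\mathrm S||X|}$ products, each with at most $2|\mathrm S||X|$ factors. Their coefficients lie in the algebra of the moments and have norm at most $\|B\|$. The map $\gamma_z^Q$ fixes the coefficients and acts linearly on the operators $a,a^*$, by the exponential of a matrix whose exponentially weighted row and column sums are bounded. Joining sites by shortest paths, we see that the image of a Majorana operator at $y$ has $\|\cdot\|_{4\kappa,y}$-norm at most $C$. Multiplying out gives $\|\gamma_z^Q(B)\|_{4\kappa,x}\leq\e^{\kappa'|X|}\|B\|$ for some $\kappa'$. This contains the first bound. By (\ref{sum}), it also gives $[\gamma_z^Q(P)]_{2\kappa}\leq C\epsilon$. Now $V(u)\doteq\e^{uz(Q+P)}\e^{-uzQ}$ solves $V'=Vz\gamma_{uz}^Q(P)$. The second bound follows from (i), applied to $\gamma_z^Q(B)$ with $t=1$.
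\end{proof}

Part (i) is limited to short times. For real times, the next lemma removes this limitation at a polynomial cost. Compare with \cite{MYLZ}.

\begin{lemma}[Locality in real time]\label{lem:real}\mbox{}\newline
There is $c_0\in(0,1]$, depending only on $d$, $R$ and $\sup_\omega\|H_0\|$, such that every diluted dynamics $\tau$ satisfies
\[
\|\tau_t(B)\|_{\kappa,x}\leq2\|B\|_{\eta,x},\qquad\kappa=c_0\eta^{d+1}T^{-2d},
\]
for all $\eta\in(0,1]$, $T\geq1$ and $t\in[-T,T]$.
\end{lemma}

\begin{proof}
It suffices to prove the bound for $\e^{itH}B\e^{-itH}$, where $H=\sum\theta_xH_x$ is a finite sum. We take $t\geq0$, the other sign being identical. Group the terms of $H$ according to $x$ modulo $2R+1$. Within a group they have disjoint supports. Let $U(u)$ be the product formula (\ref{suzuki}) of order $p\doteq4d+1$ for this splitting.

By the Leibniz rule, $-iU(u)^*U'(u)=\sum_xg_x(u)$, where $g_x(u)$ is a linear combination of conjugates of $\theta_xH_x$ by partial products of $U(u)$. Only boundedly many terms of $H$ enter these conjugations. So $g_x(u)$ is even, is supported within a bounded distance of $x$, and satisfies $\|g_x^{(p)}(u)\|\leq C$. Since $U$ is analytic and $U(u)=\e^{iuH}+O(u^{p+1})$, the Taylor polynomials of degree $p-1$ of the $g_x$ add up to $H$. With $r_x$ denoting the Taylor remainders,
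\[
U'(u)=iU(u)\Big(H+\sum_xr_x(u)\Big),\qquad\|r_x(u)\|\leq Cu^p .
\]

Let $\delta\in(0,1]$. For $t=k\delta+u\leq T$ with $k\in\mathbb N_0$ and $0\leq u<\delta$, set $W(t)\doteq U(\delta)^kU(u)$. Conjugation by $W(t)$ enlarges supports by a distance at most $CT/\delta$. Hence there is a cube $\Lambda_\ell$ of volume $v\leq C(T/\delta)^d$ such that $W\U_XW^*\subset\U_{X+\Lambda_\ell}$ and $Wr_xW^*\in\U_{x+\Lambda_\ell}$. It follows that
\[
\|WBW^*\|_{\eta/v,x}\leq\|B\|_{\eta,x},\qquad\Big[\sum_xWr_xW^*\Big]_{\eta/v}\leq Cv\delta^p .
\]
The unitary $V(t)\doteq\e^{itH}W(t)^*$ solves $V'=-iV\sum_xWr_xW^*$. By Lemma \ref{lem:complex} (i),
\[
\|\e^{itH}B\e^{-itH}\|_{\eta/2v,x}=\|VWBW^*V^*\|_{\eta/2v,x}\leq2\|B\|_{\eta,x},
\]
provided $CTv^2\delta^p\leq\eta$. Since $Tv^2\delta^p\leq C(T\delta)^{2d+1}$, this holds for $\delta=c\eta/T$ with $c$ small. Then $v\leq C(T^2/\eta)^d$, and the lemma follows.
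\end{proof}

\subsection{A Bogoliubov-Type Inequality at Arbitrary Temperature}

For a KMS state $\varrho$, let $F_{A,B}$ be the function on the strip $0\leq\Im z\leq\beta$ with boundary values $\varrho(A\tau_t(B))$ and $\varrho(\tau_t(B)A)$. See (A2) in Appendix \ref{app}. By (A3), it governs the response of $\varrho(A)$ to the perturbation $B$.

We use the following form of the two-constants theorem. Let $F$ be continuous on $[-T,T]+i[0,\beta]$ and analytic inside. Suppose that $|F|\leq a$ on the horizontal sides and $|F|\leq b$ on the vertical sides, with $0<a\leq b$. Then
\begin{equation}\label{two}
|F(t+iu)|\leq a\,(b/a)^{\theta},\qquad\theta\doteq\frac{2\cosh(2t/\beta)}{\cosh(2T/\beta)} .
\end{equation}
Indeed, $\theta\cos(2u/\beta-1)$ is harmonic and positive on the rectangle, and is at least $2\cos1>1$ on the vertical sides. So (\ref{two}) follows from the maximum principle for the subharmonic function $\ln|F|$.

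Define
\[
\kappa_T\doteq c_0T^{-2d},\qquad\sigma_T\doteq c_0(\kappa_T/2)^{d+1}T^{-2d}.
\]
Choose $T_\beta\geq1$ such that $8\e^{-2T/\beta}\leq\kappa_T$ for all $T\geq T_\beta$. For $\beta\geq2$ we can take $T_\beta=C\beta\ln\beta$.

\begin{proposition}[Boundary bounds extend to the KMS strip]\label{prop:key}\mbox{}\newline
Let $\varrho$ be a $\beta$-KMS state of a diluted dynamics, $T\geq T_\beta$ and $x\in\Z^d$. Suppose that $A\in\U$ satisfies
\begin{equation}\label{hyp}
|\varrho(AB)|\leq\|B\|_{\sigma,x}\quad\text{and}\quad|\varrho(BA)|\leq\|B\|_{\sigma,x}\qquad\text{for all }B\in\U,
\end{equation}
with some $\sigma\leq\sigma_T$. Then $|F_{A,B}(iu)|\leq4\|B\|_{\kappa_T,x}$ for all $B\in\U$ and $u\in[0,\beta]$.
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_T\leq1$. Let $D$ be the smallest number in $[1,\infty)$ such that $|F_{A,B}(iu)|\leq D\|B\|_{\kappa,x}$ for all $B$ and $u$. It exists because $|F_{A,B}|\leq\|A\|\|B\|$.

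Take $B\in\U_X$ with $x\in X$ and $\|B\|\leq1$. On the horizontal sides of the rectangle, (\ref{hyp}) and Lemma \ref{lem:real} with $\eta=\kappa/2$ give
\[
|F_{A,B}|\leq\sup_{|t|\leq T}\|\tau_t(B)\|_{\sigma_T,x}\leq2\e^{\kappa|X|/2}.
\]
On the vertical sides, the definition of $D$ and Lemma \ref{lem:real} with $\eta=1$ give
\[
|F_{A,B}(\pm T+iu)|=|F_{A,\tau_{\pm T}(B)}(iu)|\leq D\|\tau_{\pm T}(B)\|_{\kappa,x}\leq2D\e^{|X|}.
\]
At $t=0$ we have $\theta\leq4\e^{-2T/\beta}\leq\kappa/2$. So (\ref{two}) yields
\[
|F_{A,B}(iu)|\leq2\e^{\kappa|X|/2}\big(D\e^{|X|}\big)^{\kappa/2}\leq2\sqrt D\,\e^{\kappa|X|}.
\]
By linearity and continuity in $B$, we conclude that $D\leq2\sqrt D$. Thus $D\leq4$.
\end{proof}

Note that $\|A\|$ has disappeared from the bound. In our application it can be exponentially large in the volume.

\subsection{Local Structure of Currents}\label{sec:loc}

For $x\in\Lambda$, let $q_x^\Lambda$ collect the terms of (\ref{current}) that contain $\tau_{-t}(I_{x,j})$ or $\Re S_{x,k}$. These elements are even and self-adjoint, and $K_\Lambda=\sum_{x\in\Lambda}q_x^\Lambda$. Let $\mathcal E$ be supported in $[-T_{\mathcal E},T_{\mathcal E}]$. Call $\kappa_0>0$ a \emph{decay rate} if $\|\tau_t(I_{x,j})\|_{7\kappa_0,x}$ is bounded uniformly in $\omega,x,j$ and $|t|\leq T_{\mathcal E}$. Decay rates exist by Lemma \ref{lem:real}, and they do not depend on $\beta$.

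\begin{lemma}[Decay of local currents]\label{lem:q}\mbox{}\newline
For every decay rate $\kappa_0$ there is $M$ such that, for all $\omega$ and all finite sets with $x\in Z\subset\Lambda$,
\begin{equation}\label{qbounds}
\|\Pi_\Lambda q_x^\Lambda\|_{2\kappa_0,x}\leq\|q_x^\Lambda\|_{2\kappa_0,x}\leq M,\qquad\|q_x^\Lambda-\Pi_Zq_x^Z\|_{\kappa_0,x}\leq M\e^{-\kappa_0\mathrm{dist}(x,Z^c)}.
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds because $\Pi_\Lambda$ is a contraction of each $\U_X$. Decompose $\tau_{-t}(I_{x,j})=\sum_{X\ni x}B_X$ with $\sum\e^{7\kappa_0|X|}\|B_X\|\leq C$. The commutator $[B_X,I_{\Lambda,k}]$ has norm at most $C|X|\|B_X\|$. It is supported in the connected set $X'\doteq X+\{0,\pm e_k\}$, and $|X'|\leq3|X|$. This gives the second inequality.

For the third we may assume $\mathrm{dist}(x,Z^c)\geq2$. The diamagnetic terms then cancel in the difference, and so do the commutators with $X'\subset Z$. All other terms have $|X'|\geq\mathrm{dist}(x,Z^c)$, so lowering the weight from $2\kappa_0$ to $\kappa_0$ gains the stated factor.
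\end{proof}

In particular, $\|\mathbb I_\Lambda\|\leq M$. We call a finite sum $K=\sum_xq_x$ \emph{admissible} if each $q_x$ is a convex combination of $0$ and of elements $q_x^\Lambda$, $\Pi_\Lambda q_x^\Lambda$ with $\Lambda\ni x$. By (\ref{sum}) and (\ref{qbounds}), $[K]_{\kappa_0}\leq C$ for all admissible $K$.

\begin{definition}[The threshold $s_0$]\label{def:good}\mbox{}\newline
A number $s_1>0$ is \emph{good} if there are a decay rate $\sigma$ and a constant $D$ such that, for all $\omega$ and $x$:
\begin{itemize}
\item[(a)] $\|\gamma_u^K(B)\|\leq D\|B\|_{\sigma,x}$ for all admissible $K$, all $B\in\U$ and $u\in[-s_1/2,s_1/2]$.
\item[(b)] For every $\beta$-KMS state of a diluted dynamics, (\ref{hyp}) implies $|F_{A,V}(iu)|\leq D\|V\|$ for all $V\in\U_{x+\Lambda_R}$ and $u\in[0,\beta]$.
\end{itemize}
We define $s_0$ as the supremum of the good numbers.
\end{definition}

\begin{lemma}[Size of the threshold]\label{lem:good}\mbox{}\newline
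One has $s_0\geq c\,\sigma_{T_\beta}$ with $c$ independent of $\beta$. If $d=1$ or $\Psi=0$, then $s_0=\infty$. Moreover, $s_0\to\infty$ as $\|\Psi\|\to0$.
\end{lemma}

\begin{proof}
Fix a decay rate $\kappa_0$ and let $\sigma\doteq\min\{\kappa_0,\sigma_{T_\beta}\}$. Lemma \ref{lem:complex} (i) with $\kappa=\sigma/2$ gives (a) for $s_1=c\sigma$. Proposition \ref{prop:key} gives (b).

Let $d=1$. Apply Lemma \ref{lem:complex} (ii) to finite sums $\sum\theta_xH_x$ and use Vitali's theorem. For $V\in\U_{x+\Lambda_R}$, the map $z\mapsto\tau_z(V)$ is then entire, and $\|\tau_z(V)\|_{\kappa,x}\leq C\|V\|$ for any given $\kappa$ and bounded $z$. Hence every $\kappa_0$ is a decay rate. Also (b) holds for every $\sigma$, because $F_{A,V}(z)=\varrho(A\tau_z(V))$. By Lemma \ref{lem:q}, Lemma \ref{lem:complex} (ii) now applies to admissible elements. It gives (a) for every $s_1$, with a suitable $\sigma$.

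Finally, let $d$ be arbitrary and fix $s_1$. Denote by $\tau^0$ the dynamics for $\Psi=0$. Given $\kappa$ and $T$, Lemma \ref{lem:complex} (iii) and Vitali's theorem show that, for small enough $\|\Psi\|$,
\[
\|\tau_z^0(V)\|_{\kappa,x}\leq C\|V\|,\qquad\|\tau_z(V)-\tau_z^0(V)\|_{\kappa,x}\leq C\|\Psi\|\|V\|,\qquad|z|\leq T,\ V\in\U_{x+\Lambda_R}.
\]
So any given $\sigma$ is a decay rate and satisfies (b) once $\|\Psi\|$ is small.

Write an admissible element as $Q+\sum_xp_x$, where $Q$ is the corresponding element for $\Psi=0$. For any given $\kappa'$ and small $\|\Psi\|$, the proof of Lemma \ref{lem:q}, applied to $\tau-\tau^0$, gives $\|p_x\|_{\kappa',x}\leq C\|\Psi\|$. The element $Q$ is quadratic up to a constant, because $\tau_t^0$, commutators and $\Pi_\Lambda$ preserve such elements. Its coefficients are the anticommutators $\{[Q,a_{y',\varsigma'}^*],a_{y,\varsigma}\}$. They are at most $4[Q]_\nu\e^{-\nu|y-y'|}$, and $[Q]_\nu$ is bounded for every $\nu$. Thus Lemma \ref{lem:complex} (iii) gives (a) for small $\|\Psi\|$, with a value $\sigma=\kappa'$ that does not depend on $\Psi$. Hence $s_1$ is good for small $\|\Psi\|$, and in particular for $\Psi=0$.
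\end{proof}

\subsection{Finite-volume Generating Functions}

For a box $Z$, let $H_Z\doteq\sum_{x+\Lambda_R\subset Z}H_x$. Let $\xi_Z$ be a classical random variable whose law is the distribution of $\Pi_ZK_Z$ in the Gibbs state of $H_Z$ on $\U_Z$. Variables of disjoint boxes are taken independent. Their expectation, at fixed $\omega$, is denoted by $\mathbf E$.

In the spirit of Bryc's method \cite[Section 4.4]{DZ}, we consider not only exponentials but all functions
\begin{equation}\label{test}
f(k)=\exp\big(s(k-y)-\epsilon|k-y|\big),\qquad y\in\R,\quad\epsilon\geq0,\quad|s|+\epsilon\leq s_1 .
\end{equation}

\begin{proposition}[Box decomposition]\label{prop:box}\mbox{}\newline
Let $0<s_1<s_0$. There is $C$ such that
\[
\Big|\ln\varrho(f(K_\Lambda))-\ln\mathbf Ef\Big(\sum_{Z\in\mathcal Z}\xi_Z\Big)\Big|\leq C\Delta,\qquad\Delta\doteq|\Lambda\setminus\cup\mathcal Z|+\sum_{Z\in\mathcal Z}|\partial Z|,
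\]
for all $\omega\in\Omega$, $\varrho\in\KMS$, all $f$ as in (\ref{test}), all boxes $\Lambda$ and all families $\mathcal Z$ of disjoint boxes in $\Lambda$.
\end{proposition}

\begin{proof}
Take $\sigma,D$ from Definition \ref{def:good}. Put $a_\pm\doteq-(s\pm\epsilon)/2$. For admissible $K$, let
\[
g_\pm\doteq\e^{a_\pm(K-y)},\qquad g\doteq g_++g_-,\qquad G(K)\doteq g^{-2}.
\]
Then $f(K)/4\leq G(K)\leq f(K)$. Since $\Delta\geq1$, we may replace $f$ by $G$. Note that $\|g^{-1}g_\pm\|\leq1$.

\pt{Step 1:} We first change the observable. Let $\hat K\doteq\sum_{Z\in\mathcal Z}\Pi_ZK_Z$. The element $K=K_\Lambda+\alpha(\hat K-K_\Lambda)$ is admissible for $\alpha\in[0,1]$. By Duhamel's formula,
\[
g_\pm^{-1}\partial_\alpha g_\pm=a_\pm\int_0^1\gamma_{-ua_\pm}^K(\hat K-K_\Lambda)\,\mathrm du .
\]
A box satisfies $\sum_{x\in Z}\e^{-\sigma\,\mathrm{dist}(x,Z^c)}\leq C|\partial Z|$. So (a) and (\ref{qbounds}) bound this expression in norm by $C\Delta$, and hence $\|g^{-1}\partial_\alpha g\|\leq C\Delta$. Since
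\[
\partial_\alpha G=-g^{-1}\,2\Re(g^{-1}\partial_\alpha g)\,g^{-1},
\]
we get $|\partial_\alpha\varrho(G)|\leq C\Delta\,\varrho(G)$. Thus $|\ln\varrho(G(K_\Lambda))-\ln\varrho(G(\hat K))|\leq C\Delta$.

\pt{Step 2:} We now change the state. Let $G=G(\hat K)$. We have $g^{-1}Bg=\sum_\pm(g^{-1}g_\pm)(g_\pm^{-1}Bg_\pm)$, and similarly for $gBg^{-1}$. By (a), both have norm at most $2D\|B\|_{\sigma,x}$. Writing $GB=g^{-1}(g^{-1}Bg)g^{-1}$ and $BG=g^{-1}(gBg^{-1})g^{-1}$, we obtain, for every state $\rho$ and every $x$,
\begin{equation}\label{slow}
|\rho(GB)|,\ |\rho(BG)|\leq2D\rho(G)\|B\|_{\sigma,x}.
\end{equation}

Let $V$ be the sum of those $H_x$ for which $x+\Lambda_R$ meets some $Z\in\mathcal Z$ without being contained in it. It has at most $C\Delta$ terms. Subtracting $\alpha V$ from the Hamiltonian, for $\alpha\in[0,1]$, gives a diluted dynamics. Let $\varrho_\alpha$ be its KMS state provided by (A3). By (\ref{slow}), the element $A=G/(2D\varrho_\alpha(G))$ satisfies (\ref{hyp}) in this state. Applying (b) to each term of $V$ in (\ref{pert}), we find $|\partial_\alpha\ln\varrho_\alpha(G)|\leq C\Delta$.

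At $\alpha=1$, the dynamics preserves $\U_{\cup\mathcal Z}$ and is generated there by $\sum_ZH_Z$. So $\varrho_1$ restricts to the corresponding Gibbs state. The tracial state factorizes, so the commuting observables $\Pi_ZK_Z$ are independent in $\varrho_1$ and have the laws of the $\xi_Z$. This concludes the proof.
\end{proof}

\subsection{Ergodic Theorem and Existence of Generating Functions}

Let $j_Z(s)\doteq\ln\mathbf E\e^{s\xi_Z}$. This function is continuous in $\omega$ by (A1), and $j_{x+Z}^{(\omega)}=j_Z^{(\chi_x\omega)}$.

\begin{corollary}[Existence of generating functions]\label{cor:exist}\mbox{}\newline
There is a convex function $\J$ satisfying (\ref{limit}). For $s_1<s_0$, the convergence is uniform in $|s|\leq s_1$, and for these $s$ and all boxes $Z$,
\begin{equation}\label{surface}
\big|\E[j_Z(s)]-|Z|\J(s)\big|\leq C|\partial Z| .
\end{equation}
\end{corollary}

\begin{proof}
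There are $|Z|$ tilings of $\Z^d$ by a rectangular grid of translates of $Z$, and each translate occurs in exactly one of them. For each tiling, apply Proposition \ref{prop:box} to the tiles contained in $\Lambda_L$. Averaging over the tilings gives
\[
\Big|\ln\varrho(\e^{sK_{\Lambda_L}})-\frac1{|Z|}\sum_{x\in\Lambda_L}j_Z^{(\chi_x\omega)}(s)\Big|\leq C|\Lambda_L|\frac{|\partial Z|}{|Z|}+O(L^{d-1})
\]
at fixed $Z$, uniformly in $\omega$ and $\varrho$. Divide by $|\Lambda_L|$ and use (\ref{generic}). For $\omega\in\tilde\Omega$ and arbitrary $\varrho_L\in\KMS$, every limit point of $|\Lambda_L|^{-1}\ln\varrho_L(\e^{sK_{\Lambda_L}})$ lies within $C|\partial Z|/|Z|$ of $\E[j_Z(s)]/|Z|$. Since $Z$ is arbitrary, all these limit points coincide. This proves (\ref{limit}) and (\ref{surface}). The approximating functions are convex and uniformly Lipschitz in $s$, which gives the other assertions.
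\end{proof}

\begin{proposition}[Large deviation lower bound]\label{prop:lower}\mbox{}\newline
For $\omega\in\tilde\Omega$, $\varrho\in\KMS$, $x\in\mathcal X$ and $\delta>0$,
\[
\liminf_{L\to\infty}|\Lambda_L|^{-1}\ln\mathfrak m_{\varrho,L}((x-\delta,x+\delta))\geq-\I(x).
\]
\end{proposition}

\begin{proof}
Choose $s$ with $x\in\partial\J(s)$, so that $\I(x)=sx-\J(s)$, and $\epsilon>0$ with $|s|+\epsilon<s_0$. Let $N\doteq|\Lambda_L|$ and let $f$ be as in (\ref{test}) with $y=Nx$. Let $\mathcal Z$ consist of the tiles in $\Lambda_L$ of a grid of translates of $\Lambda_l$. Put $\Sigma\doteq\sum_{Z\in\mathcal Z}\xi_Z-Nx$.

Let $s'$ minimize $\mathbf E\e^{s'\Sigma}$ over $[s-\epsilon,s+\epsilon]$. By Proposition \ref{prop:box} and Corollary \ref{cor:exist},
\[
N^{-1}\ln\mathbf E\e^{s'\Sigma}\geq\J(s')-s'x-C/l-o(1)\geq-\I(x)-C/l-o(1).
\]
Let $\mathbf E'$ be the expectation tilted by $\e^{s'\Sigma}$, and $\psi(k)\doteq(s-s')k-\epsilon|k|$. The mean $\mathbf E'\Sigma$ vanishes if $s'$ is an interior point. It is nonpositive if $s'=s+\epsilon$ and nonnegative if $s'=s-\epsilon$. In all cases $\psi(\mathbf E'\Sigma)=0$. Under $\mathbf E'$ the $\xi_Z$ are still independent and bounded, so $\Sigma$ has variance $O(N)$ at fixed $l$. As $\psi$ is Lipschitz, Jensen's inequality gives $\mathbf E'\e^{\psi(\Sigma)}\geq\e^{-O(\sqrt N)}$. Now
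\[
\mathbf Ef\Big(\sum_Z\xi_Z\Big)=\mathbf E\e^{s'\Sigma}\ \mathbf E'\e^{\psi(\Sigma)}.
\]
Using Proposition \ref{prop:box} again, and letting $L\to\infty$ and then $l\to\infty$, we obtain $\varrho(f(K_{\Lambda_L}))\geq\e^{-N\I(x)-o(N)}$.

On the other hand, by (\ref{limit}),
\[
\varrho(f(K_{\Lambda_L}))\leq\e^{|s|\delta N}\mathfrak m_{\varrho,L}((x-\delta,x+\delta))+\e^{-\epsilon\delta N}\e^{-N\I(x)+o(N)} .
\]
The last term is negligible. So the lower limit in the statement is at least $-\I(x)-|s|\delta$. It is non-decreasing in $\delta$, and we may let $\delta\to0$ in this bound.
\end{proof}

\subsection{Differentiability of Generating Functions}\label{sec:diff}

For a state $\varrho$, define the tilted state $\varrho^{s,\Lambda}(B)\doteq\varrho(\e^{sK_\Lambda/2}B\e^{sK_\Lambda/2})/\varrho(\e^{sK_\Lambda})$.

\begin{lemma}[Limits of weakly tilted states]\label{lem:tilt}\mbox{}\newline
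Fix $\omega\in\Omega$. Let $\varrho_n\in\KMS$, let $s_n\to0$ and let $Z_n$ be arbitrary boxes. If $\rho_n\doteq\varrho_n^{s_n,Z_n}$ converges to $\rho$ in the weak$^*$ topology, then $\rho\in\KMS$.
\end{lemma}

\begin{proof}
Put $G_n\doteq\e^{s_nK_{Z_n}}/\varrho_n(\e^{s_nK_{Z_n}})$ and $\gamma_n^\pm\doteq\gamma^{K_{Z_n}}_{\pm s_n/2}$. For all $A,B'\in\U$,
\begin{equation}\label{tilt}
\varrho_n(G_nAB')=\rho_n\big(\gamma_n^+(A)\gamma_n^+(B')\big),\qquad\varrho_n(B'G_nA)=\rho_n\big(\gamma_n^-(B')\gamma_n^+(A)\big).
\end{equation}
By Lemma \ref{lem:complex} (i), for each fixed $\sigma>0$ we have $\|\gamma_n^\pm(B')-B'\|\leq o(1)\|B'\|_{\sigma,0}$, uniformly in $B'$.

Let $A,B$ be local with $\|A\|\leq1$, and let $F_n$ be the function $F_{G_nA,B}$ of the state $\varrho_n$. Fix $T\geq T_\beta$. By (\ref{tilt}), for large $n$ the element $G_nA/2$ satisfies (\ref{hyp}) with $\sigma=\sigma_T$ and $x=0$. Proposition \ref{prop:key} and Lemma \ref{lem:real} then give
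\[
|F_n(t+iu)|\leq8\|\tau_t(B)\|_{\kappa_T,0}\leq16\|B\|_{1,0},\qquad|t|\leq T,\quad u\in[0,\beta].
\]
By (\ref{tilt}) and Lemma \ref{lem:real}, we also have $F_n(t)\to\rho(A\tau_t(B))$ and $F_n(t+i\beta)\to\rho(\tau_t(B)A)$, uniformly for $|t|\leq T$.

Apply (\ref{two}) to $F_n-F_{n'}$. Since $T$ is arbitrarily large, $(F_n)$ is uniformly Cauchy on compact subsets of the closed strip. Its limit is continuous, analytic inside and bounded by $16\|B\|_{1,0}$. It has the boundary values required by the KMS condition for $\rho$, and the lemma follows from (A2).
\end{proof}

\begin{proposition}[Derivatives at the origin]\label{prop:slopes}\mbox{}\newline
The limits $x_\pm$ exist and equal $\J'(0\pm)$.
\end{proposition}

\begin{proof}
Replacing $\mathcal E$ by $-\mathcal E$ exchanges the two assertions, so we treat $x_+$. For $0<s<s_0$, set
\[
m_l(\omega)\doteq\max_{\varrho\in\KMS}\varrho(\mathbb I_{\Lambda_l}),\qquad m_{l,s}(\omega)\doteq\sup_{Z\text{ box}}\ \max_{\varrho\in\KMS}\varrho^{s,Z}(\mathbb I_{\Lambda_l}).
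\]
By (A1), each maximum is upper semi-continuous in $\omega$, so these bounded functions are measurable. Jensen's inequality and (\ref{limit}) give $\limsup_lm_l\leq\J(s)/s$ on $\tilde\Omega$. By Fatou's lemma, $\limsup_l\E[m_l]\leq\J'(0+)$.

For the converse, let $\mathcal Z$ consist of the tiles in $\Lambda_L$ of a grid of translates of $\Lambda_l$. By (\ref{qbounds}), $\|K_{\Lambda_L}-\sum_{Z\in\mathcal Z}K_Z\|\leq C|\Lambda_L|/l+O(L^{d-1})$. Convexity in $s$ and translation covariance then give, for $\varrho\in\KMS$,
\[
\frac1s\ln\varrho(\e^{sK_{\Lambda_L}})\leq\varrho^{s,\Lambda_L}(K_{\Lambda_L})\leq|\Lambda_l|\sum_{z:\,z+\Lambda_l\in\mathcal Z}m_{l,s}(\chi_z\omega)+\frac{C|\Lambda_L|}l+O(L^{d-1}).
\]
Divide by $|\Lambda_L|$, let $L\to\infty$ and use Fatou's lemma. This yields $\J'(0+)\leq\J(s)/s\leq\E[m_{l,s}]+C/l$. By Lemma \ref{lem:tilt} and weak$^*$ sequential compactness, $\limsup_{s\to0}m_{l,s}\leq m_l$ at every $\omega$. Hence $\J'(0+)\leq\E[m_l]+C/l$ for all $l$.
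\end{proof}

In dimension one, a corner of $\J$ is excluded by the entropy of the position of a domain wall.

\begin{proposition}[Differentiability in dimension one]\label{prop:C1}\mbox{}\newline
If $d=1$, then $\J$ is continuously differentiable on $\R$.
\end{proposition}

\begin{proof}
By convexity it suffices to prove differentiability. Suppose that $\J$ has one-sided derivatives $p_-<p_+$ at $s$. Let $\mathbf E'$ be the expectation under which each $\xi_Z$ is tilted by $\e^{s\xi_Z}$. Intervals have $|\partial Z|\leq2$. So (\ref{surface}) and convexity give, for all intervals $Z$ and all $k\in\mathbb N$,
\[
\E\ln\mathbf E'\e^{\pm(\xi_Z-p_\pm|Z|)/k}\geq|Z|\big(\J(s\pm1/k)-\J(s)\mp p_\pm/k\big)-C\geq-C .
\]
Take $|Z|=ik$, with $i$ fixed and $k\to\infty$. By Proposition \ref{prop:box}, (\ref{limit}) and translation invariance, $j_Z/|Z|\to\J$ pointwise, in $\mathfrak a_\Omega$-probability. By the exponential Chebyshev inequality, the positive part of $\pm(\xi_Z-p_\pm|Z|)/k$ therefore tends to $0$ in probability under $\E\mathbf E'$. This variable is bounded uniformly in $k$. Hence
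\begin{equation}\label{phases}
\liminf_{k\to\infty}\E\ln\mathbf E'\e^{-|\xi_Z-p_\pm|Z||/k}\geq-C,
\end{equation}
with $C$ independent of $i$.

Let $\Lambda$ be an interval of length $nk$. For $0<i<n$, split it into intervals of lengths $ik$ and $(n-i)k$, and put $y_i\doteq ip_++(n-i)p_-$. Apply Proposition \ref{prop:box} to this partition and to $\{\Lambda\}$, with $\epsilon=1/k$ and with $\epsilon=0$. Together with independence, the triangle inequality and (\ref{phases}), this gives
\[
\liminf_{k\to\infty}\E\ln\mathbf E'\e^{-|\xi_\Lambda/k-y_i|}\geq-C,
\]
with $C$ independent of $i$ and $n$. By Jensen's inequality, $(n-1)\e^{-C}\leq\sup_{y\in\R}\sum_i\e^{-|y-y_i|}$. The $y_i$ are spaced by $p_+-p_->0$, so the right-hand side is bounded in $n$. This is a contradiction.
\end{proof}

\subsection{A Model without Large Deviation Principle}\label{sec:counter}

We now prove Theorem \ref{thm:counter}. The idea is the following. The fermions live on isolated dimers, and a large current forces the dimers in $\Lambda_L$ into an excited state. They can lower their energy in imaginary time only if a whole tree of localized moments moves collectively. This is possible only if half of the dimers of the tree are empty. So a tree helps only if it extends well beyond $\Lambda_L$. Trees will exist at a sparse set of scales, and this makes the generating function oscillate.

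\pt{(i) Disorder:} Take $\lambda=0$ and $\vartheta=1$. Let $\zeta_1,\zeta_2$ be independent Haar-distributed $2$-adic integers. A \emph{cell} is a dimer $\{x,x+e_1\}$ with $x_1+\zeta_1$ even, and we denote it by its left site $x$. Its \emph{address} is the pair of $2$-adic integers $((x_1+\zeta_1)/2,\,x_2+\zeta_2)$. Their $2$-adic valuations $v_1(x),v_2(x)$ are almost surely finite for all cells. In each plane parallel to $e_1,e_2$ the cells form a square lattice. The \emph{neighbors} of a cell are its four neighbors in this lattice. Different planes will not interact.

The \emph{parent} of $x$ is its left neighbor if $v_1(x)\leq v_2(x)$, and its lower neighbor otherwise. This defines a forest. Let $\T_x$ consist of $x$ and its descendants. A cell $z$ is \emph{marked} if $v_1(z)=v_2(z)\in\mathcal N\doteq\{k!:k\geq3\}$.

Set $\omega_2=0$ on the edges inside cells and $\omega_2=-1$ elsewhere, so that fermions hop only inside cells. Let $\omega_1(x)$ take one of finitely many values. The value records whether $x$ is the left site of a cell and, if so, which neighbors are its parent and children and whether it is marked. The law $\mathfrak a_\Omega$ of $\omega$ is a factor of the ergodic translation action on $(\zeta_1,\zeta_2)$. Hence it is ergodic.

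An \emph{$n$-square} is a planar block of $2^n\times2^n$ cells whose lower left corner has $v_1,v_2\geq n$. The $n$-squares tile each plane.

\begin{lemma}[Geometry of the trees]\label{lem:tree}\mbox{}\newline
Let $z$ be marked, with $v_1(z)=v_2(z)=n$. Then $\T_z$ is the $n$-square with corner $z$, which we call a marked square. The children of $z$ are its right neighbor $z'$ and its upper neighbor $z''$. The set $\T_{z'}$ contains the lower right quarter of $\T_z$, and $\T_{z''}$ contains its upper half. Moreover, $\prod_{x\in\T_z}|\T_x|\leq64^{|\T_z|}$.
\end{lemma}

\begin{proof}
In a $j$-square, a cell other than the corner has $v_1>v_2$ if it lies on the left side, and $v_1<v_2$ if it lies on the lower side. So every cell except the corner has its parent in the square, and therefore descends from the corner.

The number $v\doteq\max\{v_1,v_2\}$ does not decrease from a cell to its parent. So $\T_x$ contains no corner of a $(v(x)+1)$-square, and it lies in the $(v(x)+1)$-square containing $x$. Descendants of $z$ lie weakly above and to the right of $z$. Hence $\T_z$ is the upper right quarter of the $(n+1)$-square containing $z$, as claimed.

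The ancestors of the corner of the lower right quarter of $\T_z$ run along the lower side through $z'$. Those of the corner of the upper left quarter run down the left side through $z''$. Those of the corner of the upper right quarter run left to the corner of the upper left quarter. Finally, $v\leq n$ on $\T_z$, and for $j\leq n$ the fraction of cells with $v\geq j$ is at most $2^{1-j}$. Thus $\sum_{x\in\T_z}\log_4|\T_x|\leq\sum_{x\in\T_z}(v(x)+1)\leq3|\T_z|$.
\end{proof}

\pt{(ii) Interaction:} Let $b_x\doteq-(a_x^*a_{x+e_1}+a_{x+e_1}^*a_x)$ be the hopping energy of the cell $x$. A dimer has four basis states: empty, full, and the one-particle states $\pm$ created by $(a_x^*\mp a_{x+e_1}^*)/\sqrt2$. On them $b_x$ equals $0,0,\pm1$, and the free Hamiltonian equals $0,4d,2d\pm1$. The operator $n_x-n_{x+e_1}$ exchanges $+$ and $-$ and annihilates the other two states.

The $24$ basis states of the moment at the left site of a cell are the pairs formed by a \emph{label} in $\{\circ,\mathsf r,\mathsf t,\mathsf c\}$ and a \emph{height} $\eta_x\in\{0,\dots,5\}$. The moments at right sites are not coupled to anything, and we ignore them. A cell is \emph{active} if its label is not $\circ$. It is \emph{ready} in the following cases:
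\begin{itemize}
\item Its label is $\mathsf r$, it is marked, its right neighbor has label $\mathsf t$ and its upper neighbor has label $\mathsf c$.
\item Its label is $\mathsf t$, its parent is active and all its children have label $\mathsf t$.
\item Its label is $\mathsf c$, its parent is active, all its children have label $\mathsf c$, and its dimer is empty.
\end{itemize}
A \emph{link} is a pair formed by a cell $y$ with label $\mathsf t$ or $\mathsf c$ and its parent $x$, provided $x$ is active. The link is \emph{consistent} if $\eta_y=\eta_x$, or if $\eta_x$ is even and $|\eta_y-\eta_x|=1$. There are two kinds of \emph{moves} at a cell $x$:
\begin{itemize}
\item If $x$ is ready, its height may change by $\pm1$, provided all links containing $x$ are consistent before and after the change.
\item If $x$ is active and $\eta_x=5$, its dimer may flip between $+$ and $-$.
\end{itemize}
Let $M_x$ be the symmetric matrix with entry $1$ for each move at $x$ and $0$ otherwise. It is even and commutes with all labels and all $n_y$. Each row has at most two non-zero entries, so $\|M_x\|\leq2$. It vanishes if $x$ is inactive, and it involves an inactive neighbor only through its label. Put
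\[
\Psi_x\doteq\mu\mathbf 1[x\text{ active}]+2\cdot\mathbf 1[\eta_x\neq0]-\varepsilon M_x,\qquad\mu\doteq\frac1{100},\quad a\doteq400(2d+3),\quad\varepsilon\doteq\frac1{8(a+1)},
\]
at left sites, and $\Psi_x\doteq0$ at right sites. Then $\Psi_0$ is a function of $\omega_1(0)$, which we extend continuously by linear interpolation.

For a finite set $Y$ of cells, let $\varrho_Y$ be the Gibbs state of the cells of $Y$, with all outside labels set to $\circ$. Conditioned on a labelling $r$ of $Y$, it is the Gibbs state $\varrho_{Y,r}$ of
\[
H_{Y,r}=E-\varepsilon\sum_{x\in Y}M_x,\qquad E=\sum_{x\in Y}E_x .
\]
This matrix is indexed by the $24^{|Y|}$ configurations $\phi$ of heights and dimers. The diagonal term $E_x\in[0,4d+2]$ is the energy of the dimer plus $2\cdot\mathbf 1[\eta_x\neq0]$. Some configuration has $E=0$, and so
\begin{equation}\label{Z}
1\leq\mathrm{Tr}\,\e^{-\beta H_{Y,r}}\leq(24\e^{2\beta\varepsilon})^{|Y|}.
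\end{equation}

Call a marked square $\T_z$ \emph{free} if its labels are $\mathsf r$ at $z$, $\mathsf t$ on $\T_{z'}$ and $\mathsf c$ on $\T_{z''}$, and all dimers of $\T_{z''}$ are empty. Moves do not affect this property. Marked squares are nested or disjoint, and a free square contains only one label $\mathsf r$. So free squares are pairwise disjoint.

\begin{lemma}[Rigidity]\label{lem:rigid}\mbox{}\newline
If $\eta_x$ takes both values $0$ and $5$ along a sequence of moves in $Y$, then $x$ belongs to a free square contained in $Y$.
\end{lemma}

\begin{proof}
Consider the cells whose height changes at least once. Let $W\subset Y$ be the component of $x$ in this set, with respect to links. All cells of $W$ are ready. Moves do not alter whether a link is consistent, so every link meeting $W$ is consistent throughout.

Suppose that a link joins $W$ to a cell $y\notin W$. Then $\eta_y$ is constant. Along a descending path of consistent links the height changes at most once, and by one unit, because an odd height is inherited. So all heights in the subtree $W\cup\{y\}$ are always within $1$ of the height of its top vertex. Hence $|\eta_x-\eta_y|\leq2$ throughout, which contradicts the hypothesis.

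Thus no link leaves $W$. Its top vertex $z$ must then have label $\mathsf r$, and so it is marked. Descending from $z$ and using readiness at each step, we find that $W=\T_z$ and that this square is free.
\end{proof}

\pt{(iii) Equilibrium states:} The labels commute, so in any state they form a classical random field. Let $P_Y$ be the projection onto the event that all neighbors of $Y$ outside $Y$ are inactive. The \emph{hull} of a finite set $\Gamma$ of cells consists of $\Gamma$ and of all cells that can be reached from $\Gamma$ by steps onto active neighbors. The event that the hull equals a given finite set $Y$ is $P_Y$ times a condition on the labels in $Y\setminus\Gamma$. From now on we assume $\e^{\beta\mu/4}\geq32$.

\begin{lemma}[Structure of the KMS state]\label{lem:kms}\mbox{}\newline
Let $\varrho\in\KMS$.\newline
\emph{(i)} $\varrho(P_YB)=\varrho(P_Y)\varrho_Y(B)$ for all $B\in\U_Y$.\newline
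\emph{(ii)} Each labelling of a finite set $S$ of cells has probability at least $(\e^{-3\beta\mu/2}/4)^{|S|}$.\newline
\emph{(iii)} The hull of $\Gamma$ has $|\Gamma|+n$ or more cells with probability at most $16^{|\Gamma|}\e^{-\beta\mu n/4}$.\newline
\emph{(iv)} There is no other KMS state.
\end{lemma}

\begin{proof}
(i) The projection $P_Y$ is invariant under $\tau$ and commutes with $\U_Y$. The matrix algebra $P_Y\U_Y$ is invariant, and on it $\tau$ is generated by the Hamiltonian defining $\varrho_Y$. Now use (A2).

(ii) Let $Q$ be the projection onto the labelling. Let $V\doteq-\varepsilon\sum M_x$, summed over $S$ and its neighbors. Then $\|V\|\leq10\varepsilon|S|\leq\mu|S|/4$. Remove $V$ by means of (A3). Since $Q$ is conserved and commutes with $V$, the function $F^\alpha_{Q,V}$ is the constant $\varrho_\alpha(QV)$. Hence $|\partial_\alpha\varrho_\alpha(Q)|\leq2\beta\|V\|\varrho_\alpha(Q)$. At $\alpha=1$ the cells of $S$ are decoupled. So, if the labelling has $k$ active cells, $\varrho(Q)$ is within a factor $\e^{\beta\mu|S|/2}$ of $\e^{-\beta\mu k}(1+3\e^{-\beta\mu})^{-|S|}$. This gives (ii). Summing over the $3^{|S|}$ active labellings, we also find that all cells of $S$ are active with probability at most $(3\e^{-\beta\mu/2})^{|S|}$. In fact $10\varepsilon\leq\mu/8$, so the factor above can be taken to be $\e^{\beta\mu|S|/4}$. As $3\leq\e^{\beta\mu/4}$, this probability is at most $\e^{-\beta\mu|S|/2}$.

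(iii) On this event there is a set of $n$ active cells outside $\Gamma$, each connected to $\Gamma$ within the set. There are at most $16^{|\Gamma|+n}$ such sets. Indeed, one can explore such a set from $\Gamma$, recording at each cell which of its four neighbors belong to it. Since $16\e^{-\beta\mu/2}\leq\e^{-\beta\mu/4}$, the union bound gives (iii).

(iv) We use the two-copy argument of van den Berg \cite{vdB}. Let $\varrho'$ be a second KMS state. In the state $\varrho\otimes\varrho'$, call a cell active if it is active in at least one copy. All cells of $S$ are active with probability at most $(2\e^{-\beta\mu/2})^{|S|}$. As in (iii), the hull of $\Gamma$ is then almost surely finite. The event that it equals $Y$ is $P_Y\otimes P_Y$ times a condition on the labels in $Y\setminus\Gamma$ that is symmetric in the two copies. By (i), for $B\in\U_\Gamma$ the elements $B\otimes1$ and $1\otimes B$ have the same expectation on this event. Summing over $Y$ gives $\varrho(B)=\varrho'(B)$.
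\end{proof}

\pt{(iv) Oscillations:} Let $\Gamma$ be the set of cells with left site in $\Lambda_L$. Put $N\doteq|\Gamma|$, $b_\Gamma\doteq\sum_{x\in\Gamma}b_x$ and $s\doteq(2d+3)\beta$. Note that $N/|\Lambda_L|\to1/2$ and that $b_\Gamma$ commutes with the labels.

\begin{proposition}[Two sequences of boxes]\label{prop:osc}\mbox{}\newline
There is $C$, independent of $\beta$, such that almost surely
\[
\liminf_{L\to\infty}N^{-1}\ln\varrho(\e^{sb_\Gamma})\leq\tfrac94\beta+C,\qquad\limsup_{L\to\infty}N^{-1}\ln\varrho(\e^{sb_\Gamma})\geq3\beta-C .
\]
\end{proposition}

\begin{proof}
\underline{Step 1:} Take $L=4^n$ with $n\in\mathcal N$ large. We have $\|\e^{sb_\Gamma}\|=\e^{sN}$ and $s=\beta\mu a/4$. By Lemma \ref{lem:kms} (iii), hulls of $\Gamma$ with at least $(a+1)N$ cells contribute at most $16^N$ to $\varrho(\e^{sb_\Gamma})$. By Lemma \ref{lem:kms} (i), it remains to bound $\varrho_{Y,r}(\e^{sb_\Gamma})$ for $Y\supset\Gamma$ with $|Y|\leq(a+1)N$.

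Given a configuration $\phi$, let $\phi'$ minimize $E$ among the configurations that can be reached from $\phi$ by moves. These configurations span an invariant subspace of $H_{Y,r}$. Hence
\begin{equation}\label{diag}
\langle\phi,\e^{-\beta H_{Y,r}}\phi\rangle\leq\e^{-\beta E(\phi')+2\beta\varepsilon|Y|}\leq\e^{-\beta E(\phi')+\beta N/4}.
\end{equation}
For $x\in\Gamma$ let $u_x\doteq sb_x(\phi)-\beta E_x(\phi')$. If the dimer at $x$ is not $+$ in $\phi$, then $u_x\leq0$. If it is $+$, then it is $+$ or $-$ in $\phi'$, and so $u_x\leq4\beta$. In this case even $u_x\leq2\beta$, unless in $\phi'$ the dimer is $-$ and the height is $0$. That exception requires a flip at height $5$. By Lemma \ref{lem:rigid}, it occurs only in free squares contained in $Y$.

Such squares have $O(L^d)$ cells. If $n=k!$, a marked square has either side at most $\sqrt L$ or at least $L^{k+1}$ cells. So for large $k$ all of them have side at most $\sqrt L$. Those not contained in $\Gamma$ cover only $o(N)$ cells of $\Gamma$. In those contained in $\Gamma$, at least half of the dimers are empty, so the average of $u_x$ is at most $2\beta$. Altogether,
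\[
sb_\Gamma(\phi)-\beta E(\phi')\leq\sum_{x\in\Gamma}u_x\leq2\beta N+o(N).
\]
With (\ref{Z}) and (\ref{diag}), this gives $\varrho_{Y,r}(\e^{sb_\Gamma})\leq24^{(a+1)N}\e^{9\beta N/4+o(N)}$. The first inequality follows.

\pt{Step 2:} The binary digits of the address of the cell containing the origin are independent fair bits. For $n\in\mathcal N$, consider the event that the digits of $2^n,2^{n-1},2^{n-2},2^{n-3}$ are $1,1,1,0$ in the first coordinate and $1,0,1,0$ in the second. These events are independent and have probability $2^{-8}$. So almost surely infinitely many of them occur.

Take such an $n$, large, and let $L=2^{n-3}$. In each plane meeting $\Lambda_L$, the cells of $\Gamma$ then lie in the lower right quarter of a marked $n$-square. Let $Y$ be the union of these squares. Then $|Y|\leq32N$, and $Y$ together with its neighbors has at most $33N$ cells. Let $r$ label each square as in the definition of free squares, so that all cells of $\Gamma$ have label $\mathsf t$. By Lemma \ref{lem:kms} (i)--(ii) and (\ref{Z}), for any configuration $\phi$,
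\begin{equation}\label{low}
\varrho(\e^{sb_\Gamma})\geq4^{-33N}\e^{-\beta N/2}\varrho_{Y,r}(\e^{sb_\Gamma})\geq\e^{-(\beta+C)N}\e^{sb_\Gamma(\phi)}\langle\phi,\e^{-\beta H_{Y,r}}\phi\rangle .
\end{equation}
Let $\phi$ have all heights $0$, dimers $+$ on $\Gamma$ and empty dimers elsewhere. Let $\phi'$ be the same with $-$ in place of $+$. All cells of $Y$ are ready.

By the Dyson expansion, $\langle\phi',\e^{-H_{Y,r}}\phi\rangle$ is a sum over sequences of moves from $\phi$ to $\phi'$, integrated over their times in $[0,1]$. A sequence of $k$ moves has weight at least $\varepsilon^k\e^{-(4d+2)|Y|}$. Divide $[0,1]$ into eleven equal intervals and keep only the following sequences. In each of the first five intervals, every height increases by one. In the sixth, every dimer of $\Gamma$ flips. In each of the last five, every height decreases by one.

A passage of all heights from $j$ to $j\pm1$ is allowed if children move before their parents when $j$ is even, and after them when $j$ is odd. For independent uniform times, either order has probability $\prod_{x\in Y}|\T_x|^{-1}$. Indeed, a root comes first, or last, in its tree with probability one over the size of the tree, and one continues by induction. By Lemma \ref{lem:tree}, this probability is at least $64^{-|Y|}$. Therefore
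\[
\langle\phi',\e^{-H_{Y,r}}\phi\rangle\geq\big(\e^{-(4d+2)}(\varepsilon/11)^{11}64^{-10}\big)^{|Y|}\geq\e^{-CN}.
\]
All entries of $\e^{-uH_{Y,r}}$, $u\geq0$, are nonnegative, and $\beta\geq2$. With Jensen's inequality we get
\[
\langle\phi,\e^{-\beta H_{Y,r}}\phi\rangle\geq\langle\phi',\e^{-H_{Y,r}}\phi\rangle^2\langle\phi',\e^{-(\beta-2)H_{Y,r}}\phi'\rangle\geq\e^{-CN-\beta(2d-1)N}.
\]
Since $sb_\Gamma(\phi)=(2d+3)\beta N$, the second inequality follows from (\ref{low}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
Fix $\beta$ so large that the second bound of Proposition \ref{prop:osc} exceeds the first by at least $1$. The KMS state is unique by Lemma \ref{lem:kms}. Take $\vec w=e_1$ and $\mathcal E=\mathcal E_1e_1$, where $\mathcal E_1\geq0$ is supported in $[-\delta,0]$ and has integral $s$. The diamagnetic part of $K\doteq K_{\Lambda_L}$ is then exactly $sb_\Gamma$.

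Write the paramagnetic part as $P=\sum_{x\in\Lambda_L}p_x$, as in Section \ref{sec:loc}. By Lemma \ref{lem:complex} (i), $\|\tau_t(I_{x,1})\|_{7s,x}$ is bounded for small $|t|$. So the proof of Lemma \ref{lem:q} gives $\|p_x\|_{s,x}\leq C\delta$ for small $\delta$, where $C$ now depends on $\beta$ but not on $\delta$. The $b_x$ have disjoint supports and norm one. Hence $\|\gamma_u^{sb_\Gamma}(B)\|\leq\e^{s|X|}\|B\|$ for $B\in\U_X$ and $|u|\leq1/2$, and so $\|\gamma_u^{sb_\Gamma}(P)\|\leq C\delta|\Lambda_L|$.

The element $V(u)\doteq\e^{uK}\e^{-usb_\Gamma}$ solves $V'=V\gamma_u^{sb_\Gamma}(P)$. By Gr\"onwall's inequality, $V(1/2)$ and its inverse have norm at most $\e^{C\delta|\Lambda_L|/2}$. This means that
\[
\e^{-C\delta|\Lambda_L|}\e^{sb_\Gamma}\leq\e^K\leq\e^{C\delta|\Lambda_L|}\e^{sb_\Gamma}.
\]
For small $\delta$, the strict inequality of the theorem follows from Proposition \ref{prop:osc}.

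Finally, the measures $\mathfrak m_{\varrho,L}$ are supported in a common compact set. If they satisfied an LDP, Varadhan's lemma \cite[Theorem 4.3.1]{DZ} would imply that $|\Lambda_L|^{-1}\ln\varrho(\e^K)$ converges.
\end{proof}

\appendix

\section{KMS States and Product Formulas}\label{app}

\pt{(A1) Dynamics:} By Lieb--Robinson bounds \cite{BP}, the finite-volume evolutions of any $B\in\U$ converge in norm to $\tau_t(B)$. The convergence is uniform in $\omega$, in the dilution and for bounded $t$. In particular, $(\omega,t)\mapsto\tau_t^{(\omega)}(B)$ is continuous. Weak$^*$ limits of $\beta$-KMS states of strongly convergent dynamics are $\beta$-KMS states of the limiting dynamics \cite[Proposition 5.3.25]{BR}. Hence $\KMS\neq\emptyset$, and $\{(\omega,\varrho):\varrho\in\KMS\}$ is compact.

\pt{(A2) KMS condition:} A state $\varrho$ is $(\tau,\beta)$-KMS if and only if, for all $A,B\in\U$, there is a bounded continuous function $F_{A,B}$ on $\R+i[0,\beta]$, analytic inside, with
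\[
F_{A,B}(t)=\varrho(A\tau_t(B)),\qquad F_{A,B}(t+i\beta)=\varrho(\tau_t(B)A),\qquad t\in\R .
\]
See \cite[Proposition 5.3.7]{BR}. This function is unique and bilinear in $(A,B)$. It satisfies $|F_{A,B}|\leq\|A\|\|B\|$ and $F_{A,B}(t+z)=F_{A,\tau_t(B)}(z)$. By this bound, it suffices to verify the condition for local $A,B$. KMS states are $\tau$-invariant. On a full matrix algebra, the only KMS state is the Gibbs state.

\pt{(A3) Perturbations:} Let $\varrho$ be a $(\tau,\beta)$-KMS state and $V=V^*\in\U$. Let $\tau^\alpha$ be the dynamics obtained by adding $-i\alpha[V,\cdot\,]$ to the generator of $\tau$. There is a continuously differentiable family of $(\tau^\alpha,\beta)$-KMS states $\varrho_\alpha$ with $\varrho_0=\varrho$ and
\begin{equation}\label{pert}
\partial_\alpha\varrho_\alpha(A)=\int_0^\beta F^\alpha_{A,V}(iu)\,\mathrm du-\beta\varrho_\alpha(A)\varrho_\alpha(V),\qquad A\in\U,
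\end{equation}
where $F^\alpha$ refers to $\tau^\alpha$ and $\varrho_\alpha$. This is the first-order term of Araki's perturbation expansion, combined with the chain rule for successive perturbations. See \cite{Araki73} and \cite[Theorem 5.4.4 and Corollary 5.4.5]{BR}.

\pt{(A4) Product formulas:} For all $p,m\in\mathbb N$ there are real numbers $t_1,\dots,t_n$ and indices $k_1,\dots,k_n\in\{1,\dots,m\}$ such that, for any matrices $H^{(1)},\dots,H^{(m)}$ with sum $H$,
\begin{equation}\label{suzuki}
U(u)\doteq\e^{iut_1H^{(k_1)}}\cdots\e^{iut_nH^{(k_n)}}=\e^{iuH}+O(u^{p+1})\qquad(u\to0).
\end{equation}
See \cite{Suzuki}. We use no uniformity of the error term in the matrices.

\end{document}
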